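\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Iso}{\operatorname{Isom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\lD}{\underline{\Delta}}
\newcommand{\uD}{\overline{\Delta}}

\begin{document}

\title{Second-order and higher-order rigidity for frameworks in arbitrary normed spaces}
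\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bar-and-joint framework in a normed space is locally rigid if its edge lengths determine it, up to isometry, among nearby frameworks. Dewar proved that strong infinitesimal rigidity and prestress stability each imply local rigidity, and conjectured that second-order rigidity does not. We disprove this conjecture. More generally, we define second-order rigidity with no differentiability assumption, and show that it follows from either of Dewar's conditions and always implies local rigidity. We then give a sufficient condition of each order $k \geq 2$. For non-degenerate frameworks in spaces with finitely many linear isometries, it holds exactly when the first $k$ derivatives of the norm at the edges force rigidity. We also show that, in every normed space, infinitesimal, local and continuous rigidity agree for regular frameworks.
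\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $X$ be a real normed space of finite dimension $d \geq 2$, and let $G=(V,E)$ be a finite simple graph. A \emph{framework} is a pair $(G,p)$, where $p \in X^V$ is called a \emph{placement}. We orient each edge arbitrarily and write $h_e := h_v-h_w$ for $e=vw$ and $h \in X^V$. The \emph{rigidity map} is $f_G(p) := (\|p_e\|)_{e \in E}$. Placements with the same image under $f_G$ are \emph{equivalent}, and the placements \emph{congruent} to $p$ form the orbit $\Orb_p := \{g \circ p : g \in \Iso(X)\}$. We are interested in two properties.
\begin{enumerate}[(i)]
\item $(G,p)$ is \emph{locally rigid} if all equivalent placements in some neighbourhood of $p$ lie in $\Orb_p$.
\item $(G,p)$ is \emph{continuously rigid} if each \emph{continuous flex}, that is, each continuous path of equivalent placements starting at $p$, stays in $\Orb_p$.
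\end{enumerate}
The first property implies the second \cite[Theorem 3.9]{dew}. The orbit $\Orb_p$ is a closed smooth submanifold of $X^V$ \cite[Section 3]{D21}. Its tangent space at $p$ is denoted by $\T(p)$ and consists of the vectors $g \circ p$ with $g$ tangent to $\Iso(X)$ at the identity. We call these vectors \emph{trivial}.

Rigidity in non-Euclidean normed spaces was developed by Kitson and Power \cite{kp} for $\ell_s$ norms, by Kitson \cite{kit} for polyhedral norms, and by Dewar \cite{D21,dew} for general norms. As in Euclidean spaces, one looks for conditions on the derivatives of $f_G$ that guarantee local rigidity. The new difficulty is that these derivatives may not exist, either at $p$ or at placements arbitrarily close to it.

\subsection{First-order conditions for rigidity}

A framework $(G,p)$ is \emph{well-positioned} if $f_G$ is differentiable at $p$. It is then \emph{infinitesimally rigid} if $\ker df_G(p) = \T(p)$, and \emph{regular} if $\rank df_G(p)$ is maximal over all well-positioned placements. For arbitrary $p$, let $\partial f_G(p)$ be the convex hull of all limits of $df_G(q)$ along sequences of well-positioned placements $q \to p$. The framework is \emph{strongly infinitesimally rigid} if each element of $\partial f_G(p)$ has kernel $\T(p)$. Dewar's first main theorem \cite[Theorem 3.9]{dew} states that this implies local rigidity. The condition misses some simple rigid frameworks, such as the doubly-braced square in the $\ell_\infty$ plane \cite[Example 6.3]{dew}.

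In the converse direction, Asimow and Roth \cite{ar} showed that regular locally rigid frameworks in Euclidean spaces are infinitesimally rigid. For normed spaces this is known if the norm is differentiable on an open set of points and nowhere else \cite{D21} (see \cite[Theorem 2.1]{dhn}), or if all elements of $\partial f_G(q)$ have the same rank for all $q$ near $p$ \cite[Lemma 3.4]{dew}.

\subsection{Second-order and higher-order conditions for rigidity}

Write $\varphi_x$ for the derivative of the norm at $x$. The norm is \emph{twice-differentiable} at $x$, with \emph{Hessian} $\Delta_x$, if
\[
\|x+h\| = \|x\| + \varphi_x(h) + \tfrac12 \Delta_x(h,h) + o(\|h\|^2)
\]
for a symmetric bilinear form $\Delta_x$. If this holds at every $p_e$, then $(G,p)$ is \emph{second-order well-positioned}. In \cite{dew}, such a framework is called second-order rigid if each solution $(u,u')$ of
\begin{equation}\label{eq:dew}
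\varphi_{p_e}(u_e) = 0, \qquad \Delta_{p_e}(u_e,u_e) + \varphi_{p_e}(u'_e) = 0 \qquad (e \in E)
\end{equation}
has $u$ trivial. A \emph{stress} is a vector $a \in \R^E$ orthogonal to the image of $df_G(p)$. The framework is \emph{prestress stable} if a single stress satisfies $\sum_e a_e \Delta_{p_e}(u_e,u_e) > 0$ for all non-trivial $u \in \ker df_G(p)$.

In Euclidean spaces, prestress stability implies second-order rigidity \cite{cw}, which implies local rigidity \cite{conn}. Dewar proved that prestress stability implies both local and second-order rigidity in all normed spaces \cite[Theorem 4.5, Proposition 4.9]{dew}. He conjectured that some normed space contains a flexible second-order rigid framework \cite[Conjecture 7.1]{dew}.

The later work closest to ours concerns smooth constraints. Adrian-Himmelmann \cite{ah} proved that second-order rigidity implies local rigidity on Riemannian manifolds, and remarked that this reflects a general principle for smooth constraint maps. Beyond second order, the obvious definition fails even in the Euclidean plane \cite{cs}, although it works when there is only one non-trivial infinitesimal degree of freedom \cite{alex}. Gortler, Holmes-Cerfon and Theran \cite{ght} defined the rigidity order of a Euclidean framework by the growth of an energy, described it by analytic arcs, and showed that second-order rigid frameworks have order at most two. We adopt their idea of measuring rigidity by growth.

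\subsection{Summary of results}

We introduce \emph{directional rigidity} (Definition \ref{def:dir}) and extend second-order rigidity to all frameworks (Definition \ref{def:2nd}). For every framework in every normed space we then have the following implications.
\begin{center}
\begin{tikzcd}[column sep=small]
\text{Str.\ inf.\ rigid} \arrow[r,Rightarrow] & \text{Dir.\ rigid} \arrow[r,Rightarrow] \arrow[d,Leftrightarrow] & \text{2nd-order rigid} \arrow[d,Rightarrow] & \text{Prestress stable} \arrow[l,Rightarrow] \\
& \text{Growth of order 1} \arrow[r,Rightarrow] & \text{Growth of order 2} \arrow[r,Rightarrow] & \text{Locally rigid}
\end{tikzcd}
\end{center}
There are three main results.
\begin{enumerate}
\item Second-order rigidity implies growth of order 2, and hence local rigidity (Theorem \ref{thm:main}). This contains both of Dewar's sufficient conditions and disproves his conjecture. For second-order well-positioned frameworks, second-order rigidity is equivalent to growth of order 2 (Corollary \ref{cor:conj}).
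\item If the norm has a semialgebraic expansion of order $k$ at each edge, then \emph{edgewise $k$-rigidity} implies local rigidity (Theorem \ref{thm:edge}). For $k=2$ this condition is strictly weaker than second-order rigidity. Under non-degeneracy assumptions, no condition on the first $k$ derivatives of the norm can certify more frameworks (Corollary \ref{cor:opt}).
\item The theorem of Asimow and Roth holds in every normed space. All the properties in the diagram other than prestress stability agree with continuous rigidity on an open dense set of placements (Theorem \ref{thm:ar}). This set cannot always be chosen to have full measure (Example \ref{ex:cantor}).
\end{enumerate}
Section \ref{sec:nonsmooth} collects our tools, and Sections \ref{sec:first} and \ref{sec:second} contain the proofs. Section \ref{sec:classes} treats special classes of norms, Section \ref{sec:ex} gives examples, and Section \ref{sec:end} discusses the hypotheses that remain.

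\section{Non-smooth analysis}\label{sec:nonsmooth}

Isometries of $X$ are affine and the linear ones form a compact group, so we may fix an inner product on $X$ that all linear isometries preserve. We write $|\cdot|$ for the resulting Euclidean norms on $X$ and $X^V$, and for the standard norm on $\R^E$. The notation $A=o(B)$ means that, for each $\varepsilon>0$, we eventually have $|A| \leq \varepsilon B$. We allow $B$ to vanish.

\subsection{One-sided derivatives and curvatures}

For $x \in X$, let $K_x$ be the compact convex set of linear functionals $\phi$ with $\phi \leq \|\cdot\|$ and $\phi(x) = \|x\|$. Put
\[
\sigma_x(y) := \max_{\phi \in K_x} \phi(y), \qquad \rho_x(h) := \|x+h\| - \|x\| - \sigma_x(h).
\]
The following facts hold because the norm is convex.

\begin{lemma}[{see \cite[Sections 23--25]{rock}}]\label{l:convex}
For each $x \in X$ we have $\rho_x \geq 0$, and $\rho_x(h) = o(|h|)$ as $h \to 0$. The norm is differentiable at almost every $x$. On the set of such points, $K_x = \{\varphi_x\}$ and the map $x \mapsto \varphi_x$ is continuous.
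\end{lemma}

In particular, almost all placements are well-positioned, and $df_G$ is continuous on the set of these placements. In place of the Hessian we use the following quantities, which are variants of the second subderivatives of \cite[Chapter 13]{rw}.

\begin{definition}
The \emph{lower} and \emph{upper curvatures} at $x$ in the direction $y$ are
\[
\lD_x(y) := \liminf_{t \searrow 0,\ y' \to y} \frac{2\rho_x(ty')}{t^2}, \qquad
\uD_x(y) := \limsup_{t \searrow 0,\ y' \to y} \frac{2\rho_x(ty')}{t^2}.
\]
\end{definition}

Both always exist in $[0,\infty]$. If the norm is twice-differentiable at $x$, then both equal $\Delta_x(y,y)$.

\subsection{Orbits and growth}

Put $\delta_p(q) := \dist(q,\Orb_p)$, measured using $|\cdot|$. Both $\delta_p$ and $f_G$ are constant on congruence classes.

\begin{lemma}\label{l:slice}
Let $W$ be a linear complement of $\T(p)$ in $X^V$.
\begin{enumerate}[(i)]
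\item For each $\varepsilon>0$, every placement close enough to $p$ is congruent to $p+h$ for some $h \in W$ with $|h|<\varepsilon$.
\item As $h \to 0$ in $X^V$, we have $\delta_p(p+h) = \dist(h,\T(p)) + o(|h|)$. In particular, $\delta_p(p+h)$ is comparable to $|h|$ for small $h \in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The smooth map $\Iso(X) \times W \to X^V$, $(g,h) \mapsto g \circ (p+h)$, has a derivative at $(I,0)$ with image $\T(p)+W = X^V$. It therefore sends neighbourhoods of $(I,0)$ to neighbourhoods of $p$, which gives (i). Near $p$, the manifold $\Orb_p$ consists of the points $p+z+\psi(z)$, where $z \in \T(p)$ is small and $\psi(z) = o(|z|)$. The nearest points to $p+h$ in $\Orb_p$ and in $p+\T(p)$ lie within $2|h|$ of $p$, so (ii) follows.
\end{proof}

\begin{definition}
A framework $(G,p)$ has \emph{growth of order $k$} if there is $c>0$ such that $|f_G(q)-f_G(p)| \geq c\,\delta_p(q)^k$ for all $q$ near $p$.
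\end{definition}

Growth of any order implies local rigidity, since $\Orb_p$ is closed. Lemma \ref{l:slice} has the following immediate consequences.

\begin{lemma}\label{l:growth}
Let $W$ be any linear complement of $\T(p)$.
\begin{enumerate}[(i)]
\item $(G,p)$ has growth of order $k$ if and only if there is $c>0$ with $|f_G(p+h)-f_G(p)| \geq c|h|^k$ for all small $h \in W$.
\item Suppose $q(t) = p+tu+o(t)$ and $f_G(q(t)) - f_G(p) = o(t^k)$ as $t \searrow 0$, where $u$ is non-trivial. Then $(G,p)$ does not have growth of order $k$.
\end{enumerate}
\end{lemma}

\section{Directional rigidity}\label{sec:first}

For a framework $(G,p)$, define $D(h) := (\sigma_{p_e}(h_e))_{e \in E}$ and $\rho(h) := (\rho_{p_e}(h_e))_{e \in E}$. The map $D$ is continuous and positively homogeneous, and
\begin{equation}\label{eq:expand}
f_G(p+h) - f_G(p) = D(h) + \rho(h), \qquad \rho(h) = o(|h|).
\end{equation}

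\begin{definition}\label{def:dir}
A \emph{directional flex} of $(G,p)$ is a vector $u \in X^V$ with $D(u)=0$. The framework is \emph{directionally rigid} if all its directional flexes are trivial.
\end{definition}

For well-positioned frameworks we have $D=df_G(p)$, so this is infinitesimal rigidity.

\begin{theorem}\label{thm:first}
A framework is directionally rigid if and only if it has growth of order 1. Every strongly infinitesimally rigid framework is directionally rigid.
\end{theorem}

\begin{proof}
If $u$ is a non-trivial directional flex, then growth of order 1 fails, by \eqref{eq:expand} and Lemma \ref{l:growth}(ii) with $q(t)=p+tu$. Conversely, suppose it fails. By Lemma \ref{l:growth}(i) there are $t_n \searrow 0$ and unit vectors $u^n \to u$ in a complement of $\T(p)$ with $f_G(p+t_nu^n)-f_G(p) = o(t_n)$. Dividing \eqref{eq:expand} by $t_n$ gives $D(u)=0$.

For the second statement, it suffices to show that each $u \in X^V$ satisfies $D(u)=Ru$ for some $R \in \partial f_G(p)$. Choose $t_n \searrow 0$ and $u^n \to u$ such that each $q^n := p+t_nu^n$ is well-positioned. Passing to a subsequence, we may assume that $\varphi_{q^n_e}$ converges for each $e$. Its limit $\phi_e$ lies in $K_{p_e}$, and $R : h \mapsto (\phi_e(h_e))_e$ lies in $\partial f_G(p)$. By convexity,
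\[
\varphi_{q^n_e}(u^n_e) \geq \frac{\|q^n_e\| - \|p_e\|}{t_n} \geq \sigma_{p_e}(u^n_e).
\]
Hence $\phi_e(u_e) \geq \sigma_{p_e}(u_e)$, and equality holds because $\phi_e \in K_{p_e}$.
\end{proof}

We next show that, at most placements, first-order rigidity is also necessary. Call a well-positioned placement $p$ \emph{locally regular} if $\rank df_G(q) \leq \rank df_G(p)$ for all well-positioned $q$ near $p$. Every regular placement is locally regular. The proof below adapts the usual proof of the constant rank theorem. It needs an upper bound on the rank only for true derivatives, and not for their convex combinations.

\begin{theorem}\label{thm:ar}
Let $X$ be any normed space. Each locally regular placement $p$ of $G$ has an open neighbourhood $U$ such that the following are equivalent for every $q \in U$:
\begin{enumerate}[(i)]
\item $(G,q)$ is strongly infinitesimally rigid;
\item $(G,q)$ is directionally rigid;
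\item $(G,q)$ is locally rigid;
\item $(G,q)$ is continuously rigid.
\end{enumerate}
Consequently these properties are equivalent on an open dense subset of $X^V$, and for regular frameworks they are equivalent to infinitesimal rigidity.
\end{theorem}

\begin{proof}
Each property implies the next, so we need only deduce (i) from (iv). Let $N := \dim X^V$ and $r := \rank df_G(p)$. Choose linear maps $\pi : \R^E \to \R^r$ and $L : X^V \to \R^{N-r}$ such that $A := (\pi\, df_G(p), L)$ is invertible, and put $\Phi := (\pi f_G, L)$. By Lemma \ref{l:convex} there is an open ball $\Omega$ around $p$ such that
\begin{equation}\label{eq:half}
\| A^{-1}(\pi R, L) - I \|_{\mathrm{op}} \leq \tfrac12
\end{equation}
whenever $R = df_G(q)$ for a well-positioned $q \in \Omega$. Thus the Lipschitz map $A^{-1}\Phi - I$ has a derivative of norm at most $\frac12$ almost everywhere in $\Omega$, and so is $\frac12$-Lipschitz there. It follows that $\Phi$ maps $\Omega$ onto an open set and is bilipschitz. Choose open balls $Y \subset \R^r$ and $Z \subset \R^{N-r}$ with $\Phi(p) \in Y \times Z \subset \Phi(\Omega)$. Let $\Psi : Y \times Z \to \Omega$ be the inverse of $\Phi$, and let $U$ be its image.

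We claim that the Lipschitz map $g := f_G \circ \Psi$ does not depend on $z \in Z$. Since $\Phi$ sends null sets to null sets, almost every point of $Y \times Z$ equals $\Phi(q)$ for a well-positioned $q$. At such a point $dg = df_G(q)\, d\Phi(q)^{-1}$, which has rank at most $r$ if $\Omega$ was chosen small enough. As $\pi g(y,z) = y$, the kernel of $dg$ is contained in $\{0\} \times \R^{N-r}$, and so equals it. Hence $\partial g/\partial z = 0$ almost everywhere. The claim follows from Fubini's theorem and continuity.

Now let $q = \Psi(y,z) \in U$ be continuously rigid. The path-connected set $\Psi(\{y\} \times Z)$ consists of placements equivalent to $q$, so it lies in $\Orb_q$. Comparing Hausdorff dimensions gives $\dim \T(q) \geq N-r$. Take any $R \in \partial f_G(q)$. Inequality \eqref{eq:half} is preserved by limits and convex combinations, so $\rank R \geq r$. Also $\T(q) \subset \ker R$: if $\xi$ is tangent to $\Iso(X)$ at the identity, then $df_G(q')(\xi \circ q') = 0$ for all well-positioned $q'$, and we may let $q' \to q$. Therefore $\ker R = \T(q)$, which is (i).

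Finally, each non-empty open set contains a locally regular placement, namely one that maximises the rank among the well-positioned placements in that set. So the union of the sets $U$ is open and dense.
\end{proof}

\section{Types of rigidity beyond first order}\label{sec:second}

\subsection{Second-order rigidity}

Equation \eqref{eq:dew} asks that a small correction to $u$ cancel the curvature terms. This request still makes sense without a Hessian.

\begin{definition}\label{def:2nd}
Let $(G,p)$ be any framework. A directional flex $u$ \emph{extends to second order} if there are vectors $u^n \to u$ and scalars $\lambda_n>0$ such that $-\lambda_n D(u^n)$ converges in $[-\infty,\infty]^E$ to a point of the box
\[
\mathcal{B}(u) := \prod_{e \in E} \big[\, \lD_{p_e}(u_e),\ \uD_{p_e}(u_e) \,\big].
\]
The framework is \emph{second-order rigid} if no non-trivial directional flex extends to second order.
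\end{definition}

Directionally rigid frameworks are clearly second-order rigid. Corollary \ref{cor:conj} below shows that our definition agrees with Dewar's whenever his applies.

The Euclidean proof in \cite{conn} differentiates an analytic flex, which need not exist here. We work with sequences instead, as in \cite{ah} and in the theory of second-order optimality conditions \cite[Chapter 3]{bs}.

\begin{theorem}\label{thm:main}
Every second-order rigid framework in a normed space has growth of order 2. In particular, it is locally and continuously rigid.
\end{theorem}

\begin{proof}
Suppose $(G,p)$ does not have growth of order 2. By Lemma \ref{l:growth}(i) and \eqref{eq:expand}, there are $t_n \searrow 0$ and unit vectors $u^n \to u$ in a complement of $\T(p)$ such that
\[
t_n D(u^n) + \rho(t_nu^n) = o(t_n^2).
\]
Dividing by $t_n$ shows that $u$ is a non-trivial directional flex. Dividing by $t_n^2/2$ gives
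\[
-\frac{2}{t_n} D(u^n) = \left( \frac{2\rho_{p_e}(t_nu^n_e)}{t_n^2} \right)_{e \in E} + o(1).
\]
Along a subsequence, the first term on the right converges in the compact space $[0,\infty]^E$. Its limit lies in $\mathcal{B}(u)$ by the definition of the curvatures. So $u$ extends to second order.
\end{proof}

We now give two ways of testing Definition \ref{def:2nd} that do not involve sequences. For a directional flex $u$, put
\[
D^u(z) := \big( \max \{ \phi(z_e) : \phi \in K_{p_e},\ \phi(u_e) = 0 \} \big)_{e \in E}.
\]

\begin{proposition}\label{p:primal}
Let $u$ be a directional flex. Suppose that $K_{p_e}$ is a polytope and $\uD_{p_e}(u_e) < \infty$ for each edge $e$. Then $u$ extends to second order if and only if $-D^u(u') \in \mathcal{B}(u)$ for some $u' \in X^V$.
\end{proposition}

\begin{proof}
Every vertex $\phi$ of $K_{p_e}$ has $\phi(u_e) \leq 0$. For small $z$, only those with $\phi(u_e)=0$ can attain $\sigma_{p_e}(u_e+z_e)$. Hence
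\begin{equation}\label{eq:Du}
D(u+z) = D^u(z) \quad \text{for all small } z.
\end{equation}
If $u'$ exists, we may therefore take $u^n = u+u'/n$ and $\lambda_n = n$. Conversely, suppose $-\lambda_nD(u^n) \to b \in \mathcal{B}(u)$. Then $b$ is finite, and by \eqref{eq:Du} it is a limit of points in the image of $-D^u$. The space $X^V$ is covered by finitely many closed polyhedral cones on each of which $D^u$ is linear. Linear images of polyhedral cones are closed, so the image of $-D^u$ is closed and contains $b$.
\end{proof}

Call $(G,p)$ \emph{piecewise second-order well-positioned} if each $K_{p_e}$ is a polytope and $\lD_{p_e} = \uD_{p_e} < \infty$ in every direction. This class contains all second-order well-positioned frameworks. It also contains all frameworks with non-zero edge lengths in a plane whose unit circle is piecewise $C^2$. Indeed, in that case $K_x$ is a point or a segment, and on each side of the line $\R x$ the function $\rho_x$ agrees to second order with a quadratic form that vanishes on this line.

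\begin{corollary}\label{cor:conj}
For a piecewise second-order well-positioned framework $(G,p)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $(G,p)$ is second-order rigid;
\item whenever $D(u)=0$ and $(\uD_{p_e}(u_e))_{e} + D^u(u') = 0$, the vector $u$ is trivial;
\item $(G,p)$ has growth of order 2.
\end{enumerate}
If $(G,p)$ is second-order well-positioned, then the equations in (ii) are exactly \eqref{eq:dew}. Hence \cite[Conjecture 7.1]{dew} is false.
\end{corollary}

\begin{proof}
Proposition \ref{p:primal} shows that (i) and (ii) are equivalent, and Theorem \ref{thm:main} shows that (i) implies (iii). Let $(u,u')$ solve the equations in (ii), and put $q(t) := p+tu+\frac12t^2u'$. By \eqref{eq:expand} and \eqref{eq:Du},
\[
f_G(q(t)) - f_G(p) = \tfrac12 t^2 D^u(u') + \tfrac12 t^2 \big( \uD_{p_e}(u_e) \big)_e + o(t^2) = o(t^2).
\]
So (iii) implies (ii) by Lemma \ref{l:growth}(ii). In the second-order well-positioned case we have $D = D^u = df_G(p)$ and $\uD_{p_e}(y) = \Delta_{p_e}(y,y)$.
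\end{proof}

The second test applies to all frameworks. It extends one direction of the stress test of Connelly and Whiteley \cite{cw}.

\begin{proposition}\label{p:stress}
Let $u$ be a directional flex, and let $a \in \R^E$ satisfy $a \cdot D(h) \geq 0$ for all $h$ near $u$ (as does any stress of a well-positioned framework). If
\[
\sum_{a_e>0} a_e \lD_{p_e}(u_e) > \sum_{a_e<0} |a_e| \uD_{p_e}(u_e),
\]
then $u$ does not extend to second order.
\end{proposition}

\begin{proof}
Suppose $b^n := -\lambda_nD(u^n) \to b \in \mathcal{B}(u)$ with $u^n \to u$. For large $n$ we have $\sum_{a_e>0} a_eb^n_e \leq \sum_{a_e<0} |a_e|b^n_e$. No coordinate of $b$ is $-\infty$, so the inequality passes to the limit. This contradicts the hypothesis.
\end{proof}

\subsection{Edgewise rigidity}

Growth compares the error in each edge length with the displacement of the whole framework. However, an expansion of the norm at $p_e$ is accurate relative to the displacement of the edge $e$, which may be far smaller. We now make use of this. Fix an integer $k \geq 1$.

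\begin{definition}
A framework $(G,p)$ is \emph{$k$-tame} if for each edge $e$ there is a semialgebraic function $P_e : X \to \R$ with $P_e(0)=0$ and
\[
\|p_e+h\| - \|p_e\| = P_e(h) + o(|h|^k) \quad \text{as } h \to 0.
\]
If each $P_e$ can be taken to be a polynomial, then $(G,p)$ is \emph{$k$th-order well-positioned}.
\end{definition}

\begin{definition}
An \emph{edgewise $k$-flex} of $(G,p)$ is a real analytic map $\gamma : (-\varepsilon,\varepsilon) \to X^V$ with $\gamma(0)=0$ such that, for every edge $e$,
\[
\|p_e+\gamma_e(t)\| - \|p_e\| = o\big(|\gamma_e(t)|^k\big) \quad \text{as } t \searrow 0.
\]
The framework is \emph{edgewise $k$-rigid} if $\T(p)$ has a linear complement $W$ such that every edgewise $k$-flex with values in $W$ is identically zero.
\end{definition}

By Lemma \ref{l:growth}(i), growth of order $k$ implies edgewise $k$-rigidity. In particular, second-order rigid frameworks are edgewise 2-rigid. The converse is false (Example \ref{ex:nested}).

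We need the curve selection lemma \cite[Proposition 8.1.13]{bcr}: if $x$ lies in the closure of a semialgebraic set $S \subset \R^n$, then there is a real analytic map $\alpha : (-1,1) \to \R^n$ with $\alpha(0)=x$ and $\alpha(t) \in S$ for $t>0$.

\begin{theorem}\label{thm:edge}
Let $(G,p)$ be $k$-tame and edgewise $k$-rigid with respect to the complement $W$. Then there is $c>0$ such that each small non-zero $h \in W$ has an edge $e$ with
\begin{equation}\label{eq:edge}
\big|\, \|p_e+h_e\| - \|p_e\| \,\big| > c\,|h_e|^k.
\end{equation}
In particular, $(G,p)$ is locally rigid.
\end{theorem}

\begin{proof}
Suppose there is no such $c$. Then there are non-zero $h^n \to 0$ in $W$ with $\|p_e+h^n_e\| - \|p_e\| = o(|h^n_e|^k)$ for every $e$. By tameness, $P_e(h^n_e) = o(|h^n_e|^k)$. So $(0,0)$ lies in the closure of the semialgebraic set
\[
S := \big\{ (h,\varepsilon) \in W \times \R : h \neq 0 \text{ and } |P_e(h_e)| \leq \varepsilon |h_e|^k \text{ for all } e \in E \big\}.
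\]
Curve selection gives an analytic map $t \mapsto (\gamma(t),\varepsilon(t)) \in W \times \R$ that vanishes at $0$ and lies in $S$ for $t>0$. Since $\varepsilon(t) \to 0$, tameness shows that $\gamma$ is a non-zero edgewise $k$-flex in $W$, a contradiction. Inequality \eqref{eq:edge} is strict, so $f_G(p+h) \neq f_G(p)$ for all small non-zero $h \in W$. Local rigidity follows from Lemma \ref{l:slice}(i).
\end{proof}

\subsection{Optimality of edgewise rigidity}

A second norm $\|\cdot\|'$ on the vector space $X$ \emph{agrees with $\|\cdot\|$ to order $k$ along $(G,p)$} if $\|p_e+h\|' = \|p_e+h\| + o(|h|^k)$ for every edge $e$. A second-order well-positioned framework is \emph{non-degenerate} if no two of the vectors $p_e$ are parallel and each $\Delta_{p_e}$ has rank $d-1$. This is the largest possible rank, since $\Delta_x$ is positive semi-definite and $\Delta_x(x,x)=0$.

Our next result turns an edgewise flex into a true flex by changing the norm. It is modelled on the theory of sufficiency of jets \cite{bl,kuo}. There, arbitrary higher-order terms may be added to a system of equations. Here each equation may depend only on its own edge, and all of them must come from a single norm.

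\begin{theorem}\label{thm:opt}
Let $k \geq 2$, and let $(G,p)$ be $k$th-order well-positioned and non-degenerate. Let $\gamma$ be an edgewise $k$-flex whose values are not all translations. Then there is a norm $\|\cdot\|'$, agreeing with $\|\cdot\|$ to order $k$ along $(G,p)$, in which the path $p+\gamma(t)$, for small $t \geq 0$, is a continuous flex that leaves the congruence class of $p$.
\end{theorem}

\begin{proof}
Let $B$ be the closed unit ball of $X$. Put $x_e := p_e/\|p_e\|$, $\varphi_e := \varphi_{p_e}$ and $Y_e := \ker \varphi_e$. For $y \in Y_e$ we have
\[
\|x_e+y\| = 1 + Q_e(y) + o(|y|^k),
\]
where the polynomial $Q_e$ has no constant or linear term and has a positive definite quadratic part. By convexity, $\|x_e+y\|>1$ for all non-zero $y \in Y_e$. Hence
\begin{equation}\label{eq:exposed}
\varphi_e < 1 \quad \text{on } B \setminus \{x_e\}.
\end{equation}

\emph{Step 1: changing the norm near one edge.} For small $t$, write
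\[
p_e + \gamma_e(t) = \|p_e\|\, \mu_e(t)\, \big(x_e + y_e(t)\big),
\]
where $\mu_e(t)>0$ and $y_e(t) \in Y_e$ are analytic, $\mu_e(0)=1$ and $y_e(0)=0$. We shall find a $C^2$ function $g_e$ near $0 \in Y_e$, with the same derivatives at $0$ up to order two as $1+Q_e$, such that
\begin{equation}\label{eq:ge}
g_e(y) = \|x_e+y\| + o(|y|^k), \qquad \mu_e(t)\, g_e(y_e(t)) = 1 \quad \text{for small } t \geq 0.
\end{equation}

The flex condition says that $\mu_e \|x_e+y_e\| = 1 + o(|\gamma_e|^k)$. So $|\mu_e-1| = O(|y_e|^2) + o(|\gamma_e|^k)$. Since $|\gamma_e| = O(|\mu_e-1| + |y_e|)$, we get $|\gamma_e| = O(|y_e|)$. Therefore the analytic function
\[
r_e := \mu_e^{-1} - 1 - Q_e(y_e)
\]
is $o(|y_e|^k)$ as $t \searrow 0$. If $y_e \equiv 0$, then $r_e \equiv 0$ and we take $g_e := 1+Q_e$.

Otherwise $y_e(t) = t^jb + O(t^{j+1})$ for some $j \geq 1$ and $b \neq 0$. Choose a linear functional $\lambda$ on $Y_e$ with $\lambda(b)=1$. Then $\tau(t) := t\,(\lambda(y_e(t))/t^j)^{1/j}$ is an analytic change of parameter with $\tau'(0)=1$ and $\lambda(y_e) = \tau^j$. As $r_e = o(t^{jk})$, there is a convergent expansion $r_e = \sum_{m>jk} c_m\tau^m$. Define
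\[
\psi(s) := \sum_{m>jk} c_m s^{m/j} \quad \text{for small } s \geq 0, \qquad \psi(s) := 0 \quad \text{for } s<0.
\]
For $0 \leq i \leq k$, the $i$th derivative of $\psi$ is $O(s^{k-i+1/j})$ as $s \searrow 0$. So $\psi$ is $C^k$ near $0$, and its derivatives up to order $k$ vanish at $0$. Since $\psi(\lambda(y_e(t))) = r_e(t)$ for small $t \geq 0$, the function $g_e := 1 + Q_e + \psi \circ \lambda$ has the required properties.

\emph{Step 2: assembling a unit ball.} Each $x_e$ is a limit of other extreme points of $B$. Otherwise, by \eqref{eq:exposed}, $\varphi_e$ would be bounded away from $1$ on those points. Every functional near $\varphi_e$ with value $1$ at $x_e$ would then lie in $K_{x_e}$, contradicting differentiability. It follows that the extreme points other than the points $\pm x_e$, $e \in E$, span $X$. Choose a finite symmetric spanning set $F$ of them. For small $\varepsilon>0$ put
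\[
\Sigma_e := \left\{ \frac{x_e+y}{g_e(y)} : y \in Y_e,\ |y| \leq \varepsilon \right\}, \qquad
S := F \cup \bigcup_{e \in E} (\Sigma_e \cup -\Sigma_e).
\]
The set $S$ is compact, symmetric and spanning, so $B' := \conv S$ is the unit ball of a norm $\|\cdot\|'$.

We claim that, for small $\varepsilon$, the set of extreme points of $B'$ is exactly $S$. It suffices to show that each point of $S$ is the unique maximiser over $S$ of some linear functional. For $y_0 \in Y_e$ with $|y_0| \leq \varepsilon$, let $L$ be the linear functional on $X$ given by
\[
L(x_e+y) = g_e(y_0) + dg_e(y_0)(y-y_0) \qquad (y \in Y_e).
\]
The function $g_e$ is strictly convex near $0$, so $L \leq 1$ on $\Sigma_e$, with equality only at $(x_e+y_0)/g_e(y_0)$. As $\varepsilon \to 0$, the functionals $L$ tend to $\varphi_e$ uniformly in $y_0$, and each set $\pm\Sigma_{e'}$ shrinks to $\pm x_{e'}$. No two edges are parallel, so \eqref{eq:exposed} gives $L<1$ on $S \setminus \Sigma_e$ for small $\varepsilon$. This deals with the sets $\Sigma_e$, and by symmetry with the sets $-\Sigma_e$. Each point of $F$ is extreme in $B$, so it is the unique maximiser of some functional over the finite set $F \cup \{\pm x_e : e \in E\}$. For small $\varepsilon$ it remains the unique maximiser over $S$. This proves the claim.

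\emph{Step 3: conclusion.} As $\Sigma_e$ lies on the boundary of $B'$, we have $\|x_e+y\|' = g_e(y)$ for small $y \in Y_e$. By \eqref{eq:ge} and homogeneity, the two norms agree to order $k$ along $(G,p)$, and $\|p_e+\gamma_e(t)\|' = \|p_e\|'$ for small $t \geq 0$.

The isolated points of $S$ are exactly those of $F$. Every linear isometry of $\|\cdot\|'$ therefore permutes the finite spanning set $F$, so there are only finitely many linear isometries. Hence the placements near $p$ that are congruent to it in the new norm are translates of $p$. By analyticity, $\gamma(t)$ is not a translation for any small $t>0$.
\end{proof}

\begin{corollary}\label{cor:opt}
Suppose $X$ has finitely many linear isometries. Let $k \geq 2$, and let $(G,p)$ be $k$th-order well-positioned and non-degenerate. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $(G,p)$ is edgewise $k$-rigid;
\item $(G,p)$ is locally rigid in every norm that agrees with $\|\cdot\|$ to order $k$ along $(G,p)$;
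\item $(G,p)$ is continuously rigid in every such norm.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\T(p)$ is the space of translations. If (i) holds, then \eqref{eq:edge} holds for small non-zero $h \in W$ in any such norm, with $c/2$ in place of $c$. So all equivalent placements near $p$ are translates of $p$, which gives (ii). Condition (ii) implies (iii), and (iii) implies (i) by Theorem \ref{thm:opt}.
\end{proof}

\section{Results for special classes of normed spaces}\label{sec:classes}

For two classes of norms our sufficient conditions are also necessary. The first result extends the characterisation for well-positioned frameworks in \cite{kit} and \cite[Proposition 5.1]{dew} to all frameworks.

\begin{proposition}
A framework in a polyhedral normed space is locally rigid if and only if it is directionally rigid.
\end{proposition}

\begin{proof}
The norm is a maximum of finitely many linear functionals, so $\rho$ vanishes near $0$. If $u$ is a non-trivial directional flex and $t>0$ is small, then $p+tu$ is equivalent to $p$ by \eqref{eq:expand}. It is not congruent to $p$ by Lemma \ref{l:slice}(ii). The other implication follows from Theorem \ref{thm:first}.
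\end{proof}

The second result is an analogue of the fact that rigid Euclidean frameworks have finite rigidity order \cite{ght}.

\begin{proposition}
Suppose the norm is semialgebraic, or is real analytic near each $p_e$. Then $(G,p)$ is locally rigid if and only if it is edgewise $k$-rigid for some $k$.
\end{proposition}

\begin{proof}
The framework is $k$-tame for all $k$, so Theorem \ref{thm:edge} gives one implication. Suppose it is locally rigid. On a small closed ball about $0$ in a complement of $\T(p)$, the function $h \mapsto |f_G(p+h)-f_G(p)|$ is continuous and subanalytic, and it vanishes only at $0$. The {\L}ojasiewicz inequality \cite[Theorem 6.4]{bm} bounds any such function below by $c|h|^k$ for some $c>0$ and some integer $k$. So $(G,p)$ has growth of order $k$.
\end{proof}

\section{Examples in normed planes}\label{sec:ex}

We write $\ell_s$ for the usual norms on $\R^2$. For $s \neq 2$ these have finitely many linear isometries, so the trivial vectors are the translations.

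\subsection{Braced grids}

Let $m,n \geq 2$. Place a vertex at each point $(i,j) \in \{1,\dots,m\} \times \{1,\dots,n\}$, and join horizontal and vertical neighbours. A \emph{doubly-braced grid} is obtained by adding both diagonals to some of the unit cells. The case $2<s<\infty$ of the next result is due to Dewar \cite[Proposition 6.6]{dew}, and we use the same stress.

\begin{proposition}\label{p:grid}
Let $s \in (1,\infty]$ with $s \neq 2$. If every row and every column of cells contains a braced cell, then the doubly-braced grid is second-order rigid in the $\ell_s$ plane, and it is directionally rigid when $s=\infty$. Otherwise it is not continuously rigid.
\end{proposition}

\begin{proof}
Suppose a row has no braced cell. Let $\alpha$ be a non-constant path in the unit circle starting at $(0,1)$, and translate all vertices above the row by $\alpha(t)-(0,1)$. This continuous flex leaves $\Orb_p$, because each edge vector takes only finitely many values on $\Orb_p$. Columns are treated in the same way.

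Now suppose each row and column has a braced cell, and let $u$ be a non-trivial directional flex. The norm is differentiable at $(1,0)$ and $(0,1)$, so the horizontal and vertical edges force $u_{(i,j)} = (x_j,y_i)$ for some scalars $x_j,y_i$. As $u$ is non-trivial, some braced cell, with lower left corner $(i,j)$, has $(\xi,\eta) := (x_{j+1}-x_j,\ y_{i+1}-y_i) \neq 0$. On this cell, the edges with vectors $(1,0)$, $(0,1)$, $(1,1)$, $(-1,1)$ have $u_e = (0,\eta)$, $(\xi,0)$, $(\xi,\eta)$, $(\xi,-\eta)$ respectively.

If $s=\infty$, the diagonals give $\max\{\xi,\eta\} = \max\{-\xi,-\eta\} = 0$, a contradiction. If $s<\infty$, they give $\xi=-\eta \neq 0$. At $(\pm1,1)$ the norm is smooth with a Hessian of rank one, so both curvatures on each diagonal are finite and positive. Since
\begin{equation}\label{eq:axis}
\rho_{(1,0)}(h) = \big(\tfrac1s + o(1)\big)\,|h_2|^s,
\end{equation}
and similarly at $(0,1)$, both curvatures on each side of the cell are $\infty$ if $s<2$ and $0$ if $s>2$. Let $a$ be the stress equal to $1$ on the four sides of the cell, $-2^{1-1/s}$ on its diagonals, and $0$ elsewhere. Apply Proposition \ref{p:stress} with $a$ if $s<2$, and with $-a$ if $s>2$. In both cases $u$ does not extend to second order.
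\end{proof}

For $1<s<2$, neither of the sufficient conditions of \cite{dew} applies to these grids. They have the non-trivial infinitesimal flex $u_{(i,j)} = (-j,i)$, and they are not second-order well-positioned. For $s=\infty$, a single braced cell is directionally rigid, but it is not strongly infinitesimally rigid \cite[Example 6.3]{dew}.

\subsection{Nested collinear bars}

The next example adapts a classical Euclidean source of higher-order flexes (see \cite{conn,ght}).

\begin{example}[Edgewise 2-rigid but not second-order rigid]\label{ex:nested}
Take a well-positioned infinitesimally rigid placement of $K_4$ in the $\ell_4$ plane \cite{kp}, with vertices $v_1,\dots,v_4$. Add a vertex $w_1$ at the midpoint of $v_1$ and $v_2$, joined to both. Then add a vertex $w_2$ at the midpoint of $w_1$ and $v_3$, joined to both. Put $x := p_{w_1}-p_{v_1}$ and $y := p_{w_2}-p_{w_1}$. After perturbing the placement of $K_4$, we may assume that $x$ and $y$ are linearly independent and have no zero coordinate. Then $\varphi_x$ and $\varphi_y$ are linearly independent, and $\Delta_x$ and $\Delta_y$ have rank one.

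Let $u$ vanish except at $w_2$, where it equals a non-zero $z \in \ker\varphi_y$. Choose $u'$ vanishing on $K_4$ with
\[
\varphi_x(u'_{w_1}) = 0, \qquad \varphi_y(u'_{w_1}) = 2\Delta_y(z,z), \qquad \varphi_y(u'_{w_2}) = \Delta_y(z,z).
\]
Then $(u,u')$ solves \eqref{eq:dew}, so the framework is not second-order rigid.

Now let $\gamma$ be an edgewise 2-flex in $W := \{h : h_{v_1}=0\}$. The copy of $K_4$ has growth of order 1, so $\gamma$ vanishes on it. Hence $h := \gamma_{w_1}$ satisfies $\|x \pm h\| - \|x\| = o(|h|^2)$ for both signs. Subtracting and adding show that $\varphi_x(h)$ and $\Delta_x(h,h)$ are both $o(|h|^2)$. The quadratic form $\varphi_x^2+\Delta_x$ is positive definite, so $h \equiv 0$. The same argument now gives $\gamma_{w_2} \equiv 0$. Thus the framework is edgewise 2-rigid.
\end{example}

\subsection{Exceptional placements of positive measure}

In Euclidean spaces, local and infinitesimal rigidity agree almost everywhere \cite{ar}. The open dense set of Theorem \ref{thm:ar} need not have full measure, even for a norm that is $C^\infty$ away from $0$.

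\begin{example}\label{ex:cantor}
In this example $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are standard on $\R^2$, and $J$ is rotation by $\pi/2$. Let $p$ be a placement of $G=K_4$ with no two edges parallel. For $q$ near $p$, let $\theta_e(q)$ be a smooth choice of the argument of $q_e$. Let $(\alpha_v(q))_v$ be a non-zero affine dependence among the points $q_v$, chosen continuously in $q$. No three points are collinear, so the numbers $\omega_{vw} := \alpha_v\alpha_w$ are non-zero. They satisfy
\begin{equation}\label{eq:omega}
\sum_{e \in E} \omega_e(q) \langle q_e,h_e \rangle = 0 \quad \text{for all } h.
\end{equation}

Choose closed intervals $I_e$ centred at $\theta_e(p)$ that are disjoint modulo $\pi$. Choose closed nowhere dense sets $C_e \subset I_e$ with Lebesgue density $1$ at $\theta_e(p)$. Every closed set is the zero set of a smooth non-negative function. So there is a smooth $\pi$-periodic function $\eta$ such that $\omega_e(p)\,\eta' \geq 0$ on $I_e$, with equality exactly on $C_e$. After scaling $\eta$ by a small positive constant, $\|x\| := |x|\exp(\eta(\arg x))$ is a norm. The derivative of $\log\|\cdot\|$ at $x$ is
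\[
h \mapsto \frac{\langle x,h\rangle + \eta'(\arg x)\langle Jx,h\rangle}{|x|^2}.
\]
Each $\theta_e$ is a submersion, so $A := \{q : \theta_e(q) \in C_e \text{ for all } e\}$ contains $p$ and has density $1$ there. For $q \in A$, the kernel of $df_G(q)$ is the same as in the Euclidean plane. In particular it contains $J \circ q$.

We now show that every placement near $p$ is locally rigid. Pin one vertex at the origin and fix an edge $e_0$. On the six-dimensional pinned space, $f_{G-e_0}$ is a submersion at $p$ whose kernel is spanned by $J \circ p$, as in the Euclidean plane. In a suitable neighbourhood of $p$, each level set of $f_{G-e_0}$ is therefore a smooth arc $q(t)$ along which $\dot\theta_e>0$ for every $e$. By \eqref{eq:omega}, along this arc we have
\[
\omega_{e_0}|q_{e_0}|^2 \frac{d}{dt}\log\|q_{e_0}\|
= \sum_{e} \omega_e|q_e|^2 \frac{d}{dt}\log\|q_e\|
= \sum_{e} \omega_e|q_e|^2\, \eta'(\theta_e)\,\dot\theta_e.
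\]
The right-hand side is non-negative, and it is positive for a dense set of $t$. So $\|q_{e_0}(t)\|$ is strictly monotone, and $f_G$ is injective near $p$ on the pinned space. Hence every $q$ near $p$ is locally rigid, and $\T(q)$ consists of translations. The points of $A$ near $p$ thus form a set of positive measure of placements that are locally rigid but not infinitesimally rigid.
\end{example}

\section{Closing remarks}\label{sec:end}

Section \ref{sec:ex} shows that each step from strong infinitesimal rigidity to directional rigidity, then to second-order rigidity, and then to edgewise 2-rigidity is a strict weakening.

Tameness cannot be dropped from Theorem \ref{thm:edge}. Consider a single bar with edge vector $(1,0)$ in the $\ell_s$ plane, where $s \in (1,2)$ is irrational. By \eqref{eq:axis}, an edgewise 2-flex with $\gamma_e = (\gamma_1,\gamma_2) \not\equiv 0$ would satisfy $\gamma_1 \sim -|\gamma_2|^s/s$. This is impossible for analytic functions. So the bar is edgewise 2-rigid, although it is not continuously rigid. The same bar explains why Definition \ref{def:2nd} allows infinite limits instead of testing only the parabolas $p+tu+\frac12t^2u'$.

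Two questions remain. First, we have proved the converse of Theorem \ref{thm:main} only for piecewise second-order well-positioned frameworks, and we have no description of growth of order 2 by flexes in general. Second, Corollary \ref{cor:opt} assumes non-degeneracy. Parallel edges use the same part of the unit sphere, and at a degenerate Hessian convexity limits how the norm can be changed. An exact criterion in these cases would have to take both effects into account.

\begin{thebibliography}{99}

\bibitem{ah} M.~Adrian-Himmelmann, \textit{Intrinsic rigidity of bar-and-joint frameworks on Riemannian manifolds}, arXiv:2610.17004 (2026).

\bibitem{alex} V.~Alexandrov, \textit{Implicit function theorem for systems of polynomial equations with vanishing Jacobian and its application to flexible polyhedra and frameworks}, Monatsh. Math. 132 (2001), 269--288.

\bibitem{ar} L.~Asimow and B.~Roth, \textit{The rigidity of graphs}, Trans. Amer. Math. Soc. 245 (1978), 279--289.

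\bibitem{bm} E.~Bierstone and P.~D.~Milman, \textit{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{bcr} J.~Bochnak, M.~Coste and M.-F.~Roy, \textit{Real Algebraic Geometry}, Springer, 1998.

\bibitem{bl} J.~Bochnak and S.~{\L}ojasiewicz, \textit{A converse of the Kuiper--Kuo theorem}, in: Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. 192, Springer, 1971, 254--261.

\bibitem{bs} J.~F.~Bonnans and A.~Shapiro, \textit{Perturbation Analysis of Optimization Problems}, Springer, 2000.

\bibitem{conn} R.~Connelly, \textit{The rigidity of certain cabled frameworks and the second-order rigidity of arbitrarily triangulated convex surfaces}, Adv. Math. 37 (1980), 272--299.

\bibitem{cs} R.~Connelly and H.~Servatius, \textit{Higher-order rigidity---what is the proper definition?}, Discrete Comput. Geom. 11 (1994), 193--200.

\bibitem{cw} R.~Connelly and W.~Whiteley, \textit{Second-order rigidity and prestress stability for tensegrity frameworks}, SIAM J. Discrete Math. 9 (1996), 453--491.

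\bibitem{D21} S.~Dewar, \textit{Equivalence of continuous, local and infinitesimal rigidity in normed spaces}, Discrete Comput. Geom. 65 (2021), 655--679; arXiv:1809.01871.

\bibitem{dew} S.~Dewar, \textit{Infinitesimal rigidity and prestress stability for frameworks in normed spaces}, arXiv:2109.14468 (2021).

\bibitem{dhn} S.~Dewar, J.~Hewetson and A.~Nixon, \textit{Uniquely realisable graphs in analytic normed planes}, arXiv:2206.07426 (2022).

\bibitem{ght} S.~J.~Gortler, M.~Holmes-Cerfon and L.~Theran, \textit{Higher order rigidity and energy}, arXiv:2506.03108 (2025).

\bibitem{kit} D.~Kitson, \textit{Finite and infinitesimal rigidity with polyhedral norms}, Discrete Comput. Geom. 54 (2015), 390--411.

\bibitem{kp} D.~Kitson and S.~C.~Power, \textit{Infinitesimal rigidity for non-Euclidean bar-joint frameworks}, Bull. Lond. Math. Soc. 46 (2014), 685--697.

\bibitem{kuo} T.-C.~Kuo, \textit{Characterizations of $v$-sufficiency of jets}, Topology 11 (1972), 115--131.

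\bibitem{rock} R.~T.~Rockafellar, \textit{Convex Analysis}, Princeton University Press, 1970.

\bibitem{rw} R.~T.~Rockafellar and R.~J.-B.~Wets, \textit{Variational Analysis}, Springer, 1998.

\end{thebibliography}

\end{document}
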